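\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,booktabs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}
\allowdisplaybreaks

\title{Tropical Zeta Functions of Convex Domains and Maass Forms}
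\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The corner cuts that carve a planar convex domain out of a rectangle define a Dirichlet series over Farey pairs, which governs the tropical zeta function of the domain. Kalinin and Shkolnikov asked for its analytic continuation, and its poles have so far been located only to the right of the line $\re(s)=\frac13$. In this paper, we continue the series to the whole plane for every smooth domain of positive curvature. We show that its non-real poles can only come from Maass cusp forms for $\mathrm{SL}_2(\Z)$ and from zeros of the Riemann zeta function, and that for a generic domain infinitely many Maass forms do give poles on the line $\re(s)=\frac13$. The series always vanishes at $s=0$. As an application, we obtain two-term asymptotics for tropical wave fronts, with an optimal error exponent for their lattice perimeter.
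\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Tropical zeta functions go back to two identities of Kalinin and Shkolnikov \cite{KS1} for the defects in the triangle inequality. Call a set $\{u,v\}\subset\Z^2$ a \textit{Farey pair} if $\det(u,v)=\pm1$ and $u,v$ lie in a common closed quadrant. For a compact convex domain $\Omega\subset\R^2$ with support function $h(u):=\max_{x\in\Omega}u\cdot x$, let
\begin{equation}\label{eq:F}
f(u,v):=h(u)+h(v)-h(u+v)
\quad\text{and}\quad
F_\Omega(s):=\sum_{\{u,v\}}f(u,v)^s,
\end{equation}
where the sum runs over all Farey pairs. The support lines with normals $u$, $v$, and $u+v$ bound a triangle of area $\frac12f(u,v)^2$, and removing these triangles from the circumscribed rectangle leaves $\Omega$. For the unit disk we have $f(u,v)=|u|+|v|-|u+v|$, and the identities of \cite{KS1} read\footnote{The sums in \cite{KS1,KS2} run over one quadrant, so they are smaller by a factor of four.}
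\begin{equation*}
F_\Omega(1)=8\quad\text{and}\quad F_\Omega(2)=8-2\pi.
\end{equation*}
Kalinin and Shkolnikov proposed this series as an analogue of the Riemann zeta function and asked about its extension to complex $s$. Petrov showed that its abscissa of convergence is $\frac23$, while computations suggested that it continues past $\re(s)=\frac12$ (see \cite{KS2} for both). Kalinin \cite{Kal} later raised the possibility of a link with the Selberg trace formula.

The natural setting for the question is that of an \textit{oval of class $C^k$}, by which we mean a compact convex domain whose boundary is a $C^k$-curve of positive curvature. For $k=\infty$ we call the oval \textit{smooth}. Kalinin, Lupercio, and Shkolnikov \cite{KLS} introduced the tropical zeta function of a convex domain and reduced it, in the plane, to the series \eqref{eq:F}. For ovals of class $C^3$, they continued it to $\re(s)>\frac35$ and found that the residue at $s=\frac23$ is a multiple of the equiaffine length of the boundary. Calderon \cite{Cal} reached $\re(s)>\frac13$ for the corresponding series of a periodic convex curve of class $C^3$, with $s=\frac12$ as the only further possible pole. According to \cite{Pol}, Korshunov has an unpublished argument that gives a continuation to $\C$ for real-analytic boundaries, but does not locate the poles.

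Our aim is to continue $F_\Omega$ to $\C$ for all smooth ovals and to identify the source of its poles. Let $\frac14+t_j^2$ with $t_j>0$ be the Laplace eigenvalues of the Maass cusp forms for $\mathrm{SL}_2(\Z)$, and let $\rho$ run over the nontrivial zeros of $\zeta$. We write $r(u)$ for the radius of curvature of $\partial\Omega$ at the point with outer normal $u$, and define (for $\re(s)>\frac23$)
\begin{equation}\label{eq:E}
E_\Omega(s):=\sum_{u\in\Z^2\text{ primitive}}\left(\frac{r(u)}{2|u|^3}\right)^s.
\end{equation}

\begin{thm}\label{thm:main}
Let $\Omega$ be an oval of class $C^k$ with $3\le k\le\infty$. Then $F_\Omega$ and $E_\Omega$ continue meromorphically to $\re(s)>1-\frac k3$, and hence to $\C$ if $\Omega$ is smooth. The poles of $F_\Omega$ are contained in
\begin{equation*}
\left\{\tfrac23,\tfrac12\right\}\cup\left(-\tfrac12\N\right)\cup\left(-\tfrac13\N\right)
\cup\bigcup_{\ell\ge0}\left(\left\{\frac{1-2\ell\pm2it_j}{3}\right\}_j\cup\left\{\frac{\rho-2\ell}{3}\right\}_\rho\right).
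\end{equation*}
Those with $\re(s)\ge\frac13$ are simple, and the residues at $s=\frac23$ and $s=\frac12$ are, respectively,
\begin{equation}\label{eq:residues}
R_1:=\frac{\sqrt3\,\Gamma\left(\frac13\right)^3}{2^{\frac23}\pi^3}\int_0^{2\pi}r(\cos\theta,\sin\theta)^{\frac23}d\theta
\quad\text{and}\quad
R_2:=E_\Omega\left(\tfrac12\right).
\end{equation}
If $k\ge4$, then $F_\Omega(0)=0$.
\end{thm}

The value of $R_1$ is that of \cite{KLS}. Under the hypothesis $k=3$ made there, we obtain the half-plane $\re(s)>0$. For the unit disk, $R_2=2\sqrt2\,\zeta(\frac34)L(\frac34,\chi_{-4})/\zeta(\frac32)$, which is negative.

Theorem \ref{thm:main} leaves open whether Maass forms actually contribute. The next result shows that they do, and so explains why the line $\re(s)=\frac13$ is a threshold. We identify the space of smooth ovals with an open subset of $C^\infty(S^1)$ through their support functions.

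\begin{thm}\label{thm:maass}
For all $\Omega$ in a dense $G_\delta$-subset of the space of smooth ovals, the function $F_\Omega$ has infinitely many poles on the line $\re(s)=\frac13$.
\end{thm}

The residues on this line are given in \eqref{eq:maass_residue}. We do not decide which of them vanish for a prescribed oval such as the disk, nor which zeros of $\zeta$ give poles.

These results have a geometric consequence. For small $t>0$, the \textit{tropical wave front} of \cite{KS2} is the boundary of the polygon
\begin{equation*}
\Omega_t:=\left\{x\in\R^2:\ u\cdot x\le h(u)-t\ \text{ for all primitive }u\in\Z^2\right\}.
\end{equation*}
Let $N_\Omega(t)$ be its number of sides and $L_\Omega(t)$ its \textit{lattice perimeter}, in which the length of a side with primitive normal $u$ is divided by $|u|$. The leading term of $L_\Omega(t)$ was found in \cite{KLS}.

\begin{cor}\label{cor:front}
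Let $\Omega$ be a smooth oval and $\e>0$. As $t\to0^+$, we have
\begin{align*}
N_\Omega(t)&=\tfrac32R_1t^{-\frac23}+2R_2t^{-\frac12}+O\left(t^{-\frac49-\e}\right),\\
L_\Omega(t)&=\tfrac92R_1t^{\frac13}+4R_2t^{\frac12}+O\left(t^{\frac23-\e}\right).
\end{align*}
For the ovals in Theorem \ref{thm:maass}, the error in the second formula is not $o(t^{\frac23})$.
\end{cor}

The proofs begin by converting the condition $\det(u,v)=\pm1$ into Kloosterman sums, which also appear in \cite{KLS}. We then sum over their moduli with the formula of Kuznetsov \cite{Kuz}, in the manner of Deshouillers and Iwaniec \cite{DI}. As in the treatment of coupled Eisenstein series in \cite{BN}, the sum over pairs of primitive vectors splits into analytic and arithmetic parts, and it is sums of the latter that have to be estimated. Here the arithmetic parts are Kloosterman zeta functions. The continuation of a single such function is due to Selberg \cite{Sel} (see also \cite{Kir,Kuz}).

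Section \ref{sec:prelim} collects the tools from Fourier analysis and spectral theory. In Section \ref{sec:reduction}, we expand $F_\Omega$ in terms of analytic and arithmetic parts, which are studied in Section \ref{sec:parts}. Theorem \ref{thm:main} is proved in Section \ref{sec:continuation} and Theorem \ref{thm:maass} in Section \ref{sec:maass}. Section \ref{sec:front} treats wave fronts and proves Corollary \ref{cor:front}. An appendix compares the result with numerical values for the disk.

\section*{Notation List}

The following symbols are used in more than one section.
\begin{itemize}
\item $A_{p,q}(\xi;s)$: the Taylor coefficients in \eqref{eq:A}, with $A:=A_{0,0}$.
\item $B$, $\e$: an arbitrarily large and an arbitrarily small positive number. Implied constants may depend on them and on $\Omega$.
\item $e(x):=e^{2\pi ix}$ and $\sigma:=\re(s)$.
\item $\eta$, $\chi$: the cutoff functions of Section \ref{sec:reduction}.
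\item $\cI(n;z_1,z_2)$: the analytic part \eqref{eq:I}, with $\cI(n;s):=\cI(n;s,s)$.
\item $S(m,n;c):=\sum_{d\,(\mathrm{mod}\,c)^*}e(\frac{m\bar d+nd}{c})$: the Kloosterman sum.
\item $\tau_z(m):=\sum_{bc=m}(\frac cb)^z$, so that $\tau_0$ is the divisor function.
\item $V$, $\wt V$, $W$: the functions fixed in Section \ref{sec:analytic_prelim}.
\item $Z_{m,n}(\w)$: the arithmetic part \eqref{eq:Z}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Analytic preliminaries}\label{sec:analytic_prelim}

For $A$ on $\R$ we put $\wh A(m):=\int_\R A(x)e(-mx)dx$, and for a $1$-periodic function $a$ we denote its Fourier coefficients by $\wh a(m)$. These agree if $a$ is the periodization of $A$.

Fix a smooth $V:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Its Mellin transform $\wt V(z):=\int_0^\infty V(y)y^{z-1}dy$ continues to $\C$ and decays rapidly in vertical strips. Its only pole is at $z=0$ and is simple with residue $1$. With $W(y):=V(|y|)-V(2|y|)$, we have $\sum_MW(\frac mM)=1$ for $m\in\Z\setminus\{0\}$, where $M$ runs over $1,2,4,\dots$. A \textit{window} is a smooth function supported in $\frac12\le|y|\le2$.

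\begin{lem}\label{lem:window}
Let $a$ be continuous and $1$-periodic, $g$ a window, and $M\ge1$.
\begin{enumerate}
\item For $x\in\R$, we have $\sum_m\wh a(m)g(\frac mM)e(mx)\ll\|g\|_{C^2}\|a\|_\infty$.
\item For $z$ in a fixed vertical strip, we have
\begin{equation*}
\sum_m\wh a(m)g\left(\tfrac mM\right)\tau_z(|m|)\ll(1+|z|)^2\|g\|_{C^2}\|a\|_\infty M^{\max\{\frac12,|\re(z)|\}+\e}.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
The sum in (1) is the convolution of $a$ with $M\wh g(-Mx)$, whose $L^1$-norm is $\ll\|g\|_{C^2}$.

For (2), we may assume that $\re(z)\ge0$, since $\tau_z=\tau_{-z}$. We normalize $\|a\|_\infty=1$ and scale $g$ so that the window $g_z(y):=|y|^zg(y)$ has $C^2$-norm one. The sum equals $M^z\sum_bb^{-2z}S_b$ with $S_b:=\sum_{b\mid m}\wh a(m)g_z(\frac mM)$. Averaging (1) over $x\in\frac1b\Z/\Z$ gives $S_b\ll1$. On the other hand, the Cauchy--Schwarz inequality gives $\sum_b|S_b|\ll M^{\frac12+\e}$. We use the first bound for $b\le\sqrt M$ and the second for $b>\sqrt M$.
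\end{proof}

We also need the large sieve inequality (see \cite[Chapter 7]{IK})
\begin{equation}\label{eq:large_sieve}
\sum_{c\le C}\ \sum_{d\,(\mathrm{mod}\,c)^*}\Bigg|\sum_{|n|\le N}b_ne\left(\frac{nd}c\right)\Bigg|^2\ll\left(C^2+N\right)\|b\|_2^2.
\end{equation}

\subsection{Maass forms and Kloosterman sums}

We follow the normalizations of \cite{Mot}. Take an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{SL}_2(\Z)$, with spectral parameters $t_j>1$, Hecke eigenvalues $\lambda_j(n)$, parities $\epsilon_j\in\{\pm1\}$, and first Fourier coefficients $\rho_j(1)$. Set $\alpha_j:=|\rho_j(1)|^2/\cosh(\pi t_j)$, $\epsilon_j^+:=1$, and $\epsilon_j^-:=\epsilon_j$. For $m,n\in\N$ and an even function $H$, let
\begin{equation*}
\cS^\pm_{m,n}(H):=\sum_j\epsilon_j^\pm\alpha_j\lambda_j(m)\lambda_j(n)H(t_j)+\frac1\pi\int_\R\frac{\tau_{it}(m)\tau_{it}(n)}{|\zeta(1+2it)|^2}H(t)dt.
\end{equation*}
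With $g$ running over the normalized holomorphic Hecke cusp forms of even weight $\kappa\ge12$, we also let
\begin{equation}\label{eq:P}
P_\kappa(m,n):=\frac{i^\kappa\Gamma(\kappa)}{\pi(4\pi)^{\kappa-1}}\sum_g\frac{\lambda_g(m)\lambda_g(n)}{\langle g,g\rangle}\ll\kappa(mn)^\e.
\end{equation}
The estimate follows from Deligne's bound and the Petersson formula. We use Kuznetsov's formula in both directions, writing $J^+:=J$ and $J^-:=I$ for the Bessel functions.

\begin{thm}[\cite{Mot}, Theorems 2.2--2.5]\label{thm:kuznetsov}
Let $m,n\in\N$ and $x_c:=4\pi\sqrt{mn}/c$.
\begin{enumerate}
\item If $H$ is even, entire, and rapidly decaying in horizontal strips, then
\begin{equation*}
\cS^\pm_{m,n}(H)=\frac{\delta_{m,\pm n}}{\pi^2}\int_\R t\tanh(\pi t)H(t)dt+\frac{2i}\pi\sum_{c\ge1}\frac{S(m,\pm n;c)}c\int_\R\frac{J^\pm_{2it}(x_c)}{\cosh(\pi t)}tH(t)dt.
\end{equation*}
\item If $\phi$ is smooth on $(0,\infty)$, vanishes for large $x$, and satisfies $\phi^{(q)}(x)\ll_qx^{10-q}$ for all $q\ge0$, then
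\begin{equation*}
\sum_{c\ge1}\frac{S(m,\pm n;c)}c\phi(x_c)=\cS^\pm_{m,n}\left(\phi^\pm\right)+\frac{1\pm1}2\sum_\kappa P_\kappa(m,n)\phi_\kappa.
\end{equation*}
Here $\phi^+(t)$, $\phi^-(t)$, and $\phi_\kappa$ are the integrals of $\phi(x)\frac{dx}x$ over $(0,\infty)$ against the respective kernels
\begin{equation*}
\frac{\pi i\left(J_{2it}(x)-J_{-2it}(x)\right)}{2\sinh(\pi t)},\qquad2\cosh(\pi t)K_{2it}(x),\qquad J_{\kappa-1}(x).
\end{equation*}
\end{enumerate}
\end{thm}

For $0<\re(z)<\frac14$, integrating these three kernels against $2(\frac x2)^{2z}\frac{dx}x$ gives
\begin{equation}\label{eq:G}
\begin{gathered}
G^+(z,t):=\cos(\pi z)\Gamma(z+it)\Gamma(z-it),\qquad G^-(z,t):=\cosh(\pi t)\Gamma(z+it)\Gamma(z-it),\\
G_\kappa(z):=\Gamma\left(\tfrac{\kappa-1}2+z\right)\big/\,\Gamma\left(\tfrac{\kappa+1}2-z\right).
\end{gathered}
\end{equation}
Finally, Jutila's spectral large sieve \cite{Jut} gives, for $K,N\ge1$,
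\begin{equation}\label{eq:jutila}
\sum_{K\le t_j\le K+1}\alpha_j\Bigg|\sum_{n\le N}b_n\lambda_j(n)\Bigg|^2\ll(K+N)^{1+\e}\|b\|_2^2.
\end{equation}

\section{A First Reduction of the Series}\label{sec:reduction}

Let $\Omega$ be an oval of class $C^k$ with $k\ge3$, so that $h$ is $C^k$ away from the origin. Fix a smooth even function $\eta:\R\to[0,1]$ with $\eta=1$ on $[-\frac34,\frac34]$ and $\eta(\xi)+\eta(\frac1\xi)=1$. Let $\chi(x):=1-\eta(x)$ for $x>0$ and $\chi(x):=0$ otherwise.

We give a vector $(w_1,w_2)$ the weight $\eta(\frac{w_1}{w_2})$ if $w_2>0$, and the weight zero otherwise. The weights of the four rotations of a nonzero vector by multiples of $\frac\pi2$ add up to one. Hence
\begin{equation}\label{eq:rotations}
F_\Omega=F^*_{\Omega^{(0)}}+F^*_{\Omega^{(1)}}+F^*_{\Omega^{(2)}}+F^*_{\Omega^{(3)}},
\end{equation}
where $\Omega^{(\nu)}$ is $\Omega$ rotated by $\frac{\pi\nu}2$, and $F^*_\Omega$ is the series \eqref{eq:F} with each term multiplied by the weight of $u+v$.

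Put $\psi(\xi):=h(\xi,1)$, so that
\begin{equation}\label{eq:psi}
\psi''(\xi)=r(\xi,1)\left(1+\xi^2\right)^{-\frac32}.
\end{equation}
The second divided difference $\psi[\xi,\xi+\delta_1,\xi+\delta_2]$ is the integral of $\psi''(\xi+y_1\delta_1+y_2\delta_2)$ over the triangle $y_1,y_2\ge0$, $y_1+y_2\le1$. It is therefore positive and of class $C^{k-2}$. For $p+q<k-2$, define
\begin{equation}\label{eq:A}
\Phi_s(\xi,\delta_1,\delta_2):=\eta(\xi+\delta_1)\,\psi[\xi,\xi+\delta_1,\xi+\delta_2]^s,\qquad
A_{p,q}(\xi;s):=\frac{\partial_{\delta_1}^p\partial_{\delta_2}^q\Phi_s(\xi,0,0)}{p!\,q!}.
\end{equation}
The function $A_{p,q}$ is entire in $s$, and compactly supported of class $C^{k-2-p-q}$ in $\xi$. In particular, $A:=A_{0,0}=\eta\cdot(\frac12\psi'')^s$. The remaining ingredients do not depend on $\Omega$. They are the \textit{analytic part}
\begin{equation}\label{eq:I}
\cI(n;z_1,z_2):=\int_0^\infty\frac{\chi(x)e(-nx)}{x^{z_1}(1+x)^{z_2}}dx\qquad(n\in\Z,\ \re(z_1+z_2)>1)
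\end{equation}
and the \textit{arithmetic part}
\begin{equation}\label{eq:Z}
Z_{m,n}(\w):=\sum_{c\ge1}\frac{S(m,n;c)}{c^{1+2\w}}\qquad\left(m,n\in\Z,\ \re(\w)>\tfrac12\right).
\end{equation}
We combine the latter with $A_{p,q}$ by setting
\begin{equation*}
\cZ_{p,q}(n;s):=\sum_{m\in\Z}\wh A_{p,q}(m;s)\,Z_{m,n}\left(\tfrac{3s-1}2+p+q\right).
\end{equation*}

\begin{prop}\label{prop:expansion}
Let $J\in\N$ with $J\le k-2$. For $\sigma>\frac23$, we have
\begin{equation}\label{eq:expansion}
F^*_\Omega(s)=\sum_{p+q<J}\sum_\pm(\mp1)^{p+q}\sum_{n\in\Z}\cI(n;s+q,s+p)\,\cZ_{p,q}(\pm n;s)+\cR_J(s),
\end{equation}
where $\cR_J$ is holomorphic for $\sigma>\frac{1-J}2$. Moreover, $\cR_1(s)\ll|s|^{\frac12}$ for $\frac13+\e\le\sigma\le1$.
\end{prop}

\begin{proof}
We put the two pairs $\{(\pm1,0),(0,1)\}$ into $\cR_J$. Every other pair of nonzero weight consists of vectors $u=(a,c)$ and $v=(b,d)$ with $c,d\ge1$ and $ad-bc=\pm1$. Conversely, these conditions force $ab\ge0$, so they define a Farey pair. Since $\chi(x)+\chi(\frac1x)=1$ for $x>0$, we may sum over ordered pairs with the extra factor $\chi(\frac dc)$. Let
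\begin{equation*}
\xi:=\frac ac,\qquad\delta_1:=\frac{\mp1}{c(c+d)},\qquad\delta_2:=\frac{\mp1}{cd}.
\end{equation*}
Then $\xi+\delta_1=\frac{a+b}{c+d}$ and $\xi+\delta_2=\frac bd$. Writing out the divided difference gives
\begin{equation*}
\frac{\psi[\xi,\xi+\delta_1,\xi+\delta_2]}{cd(c+d)}=c\,\psi\left(\frac ac\right)+d\,\psi\left(\frac bd\right)-(c+d)\psi\left(\frac{a+b}{c+d}\right)=f(u,v).
\end{equation*}
Up to the two omitted terms, $F^*_\Omega(s)$ thus equals
\begin{equation*}
\sum_\pm\sum_{c,d\ge1}\ \sum_{\substack{a\in\Z\\ad\equiv\pm1\,(\mathrm{mod}\,c)}}\frac{\chi\left(\frac dc\right)\Phi_s(\xi,\delta_1,\delta_2)}{(cd(c+d))^s}.
\end{equation*}
Only $|\xi|\le3$ contributes, so there are $O(1)$ values of $a$ for each $c$ and $d$. As $c+d\ge\sqrt{cd}$, the series converges absolutely for $\sigma>\frac23$.

We replace $\Phi_s$ by its Taylor polynomial of degree $J-1$ in $(\delta_1,\delta_2)$. The error is $O((cd)^{-J})$, locally uniformly in $s$. Since $cd\le cd(c+d)\le2(cd)^2$, the sum of the errors is holomorphic for $\sigma>\frac{1-J}2$. If $J=1$ and $\frac13+\e\le\sigma\le1$, then the error is $\ll\min\{1,\frac{|s|}{cd}\}\le(\frac{|s|}{cd})^{\frac12}$. This gives $\cR_1(s)\ll|s|^{\frac12}\sum_{c,d}(cd)^{-\frac{3\sigma+1}2}\ll|s|^{\frac12}$.

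With $x:=\frac dc$, the Taylor term of index $(p,q)$ is
\begin{equation*}
(\mp1)^{p+q}c^{-3s-2p-2q}A_{p,q}(\xi;s)\frac{\chi(x)}{x^{s+q}(1+x)^{s+p}}.
\end{equation*}
We fix $a$ and $d$ modulo $c$ and apply Poisson summation to both. The sum over the residue classes then produces $S(m,\pm n;c)$, and summing over $c$ yields \eqref{eq:expansion}. All sums converge absolutely, because $A_{p,q}$ is at least $C^1$.
\end{proof}

\section{The Analytic and Arithmetic Parts}\label{sec:parts}

\subsection{The analytic part}

We need the continuation of $\cI$ and its size on vertical lines. Recall that $\cI(n;s)=\cI(n;s,s)$.

\begin{lem}\label{lem:I}
Let $z:=z_1+z_2$ and $T:=2+|\im(s)|$, and suppose that $s$ lies in a fixed vertical strip.
\begin{enumerate}
\item For $n\ne0$, the function $\cI(n;z_1,z_2)$ is entire and locally uniformly $O(|n|^{-B})$.
\item The function $\cI(0;z_1,z_2)$ is meromorphic on $\C^2$, with poles only where $z\in\{1,0,-1,\dots\}$. The difference $\cI(0;z_1,z_2)-\frac1{z-1}+\frac{z_2}z$ is holomorphic for $\re(z)>-1$. If $\sigma\ge0$ and $|\im(s)|\ge1$, then $\cI(0;s)\ll1$.
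\item There is a constant $C$ such that
\begin{equation*}
\cI(n;s)\ll T^{-\frac12}\left(\frac T{|n|}\right)^{1-2\sigma}\ \text{ for }n\ne0,\qquad\cI(n;s)\ll|n|^{-B}\ \text{ for }|n|>CT.
\end{equation*}
For large $T$, we also have $|\cI(1;s)+\cI(-1;s)|\gg T^{\frac12-2\sigma}$.
\end{enumerate}
\end{lem}

\begin{proof}
Repeated integration by parts gives (1). The first two claims of (2) follow from the expansion $x^{-z_1}(1+x)^{-z_2}=x^{-z}-z_2x^{-z-1}+\cdots$ at infinity. For the third, we substitute $y=x(1+x)$ and put $g(y):=\chi(x)(4+\frac1y)^{-\frac12}$. Then $g'(y)\ll y^{-2}$ and
\begin{equation*}
\cI(0;s)=\int_0^\infty g(y)y^{-s-\frac12}dy=\frac1{s-\frac12}\int_0^\infty g'(y)y^{\frac12-s}dy.
\end{equation*}

For (3), we insert the partition of unity $W(\frac xX)$ with $X\in\{\frac12,1,2,4,\dots\}$. The piece belonging to $X$ is
\begin{equation*}
X^{1-2s}\int_{\frac12}^2g_X(y)e^{-i\varphi(y)}dy,\qquad\varphi(y):=\im(s)\log\left(y^2+\tfrac yX\right)+2\pi nXy,
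\end{equation*}
where each derivative of $g_X$ is bounded independently of $X$ and $s$. Unless $|n|X\asymp T$, we have $|\varphi'|\gg T+|n|X$, and the integral is $O((T+|n|X)^{-B})$ by partial integration. So the sum over $X$ converges for all $s$ and represents the continuation. There are $O(1)$ values of $X$ with $|n|X\asymp T$, and none if $|n|>CT$. For these, the second derivative test bounds the integral by $O(T^{-\frac12})$. This proves the upper bounds.

If $T$ is large, then for exactly one $n\in\{\pm1\}$ the integral \eqref{eq:I} has a stationary point. This point $x_0$ is unique and satisfies $x_0\asymp T$, and the second derivative of the phase there has size $T^{-1}$. By the method of stationary phase, it contributes a term of absolute value $\asymp x_0^{-2\sigma}T^{\frac12}$.
\end{proof}

\subsection{The arithmetic part}

If $mn=0$, then $S(m,n;c)$ is a Ramanujan sum, and
\begin{equation}\label{eq:Z0}
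Z_{0,0}(\w)=\frac{\zeta(2\w)}{\zeta(1+2\w)},\qquad Z_{m,0}(\w)=Z_{0,m}(\w)=\frac{|m|^{-\w}\tau_\w(|m|)}{\zeta(1+2\w)}\quad(m\ne0).
\end{equation}

Now let $mn\ne0$, let $\pm$ be the sign of $mn$, and put $Q:=4\pi^2|mn|$. For a parameter $Y\ge1$ and large $\re(\w)$, we apply Theorem \ref{thm:kuznetsov} (2) to $\phi(x):=(\frac x2)^{2\w}V(\frac{x^2}{4Y})$. This gives
\begin{equation}\label{eq:split}
Z_{m,n}(\w)=\sum_{c\ge1}\frac{S(m,n;c)}{c^{1+2\w}}\left(1-V\left(\frac Q{Yc^2}\right)\right)
+Q^{-\w}\left(\cS^\pm_{|m|,|n|}\left(\phi^\pm\right)+\frac{1\pm1}2\sum_\kappa P_\kappa(|m|,|n|)\phi_\kappa\right).
\end{equation}
We call the first sum the \textit{finite part}, since it only involves $c<\sqrt{Q/Y}$. By Mellin inversion and \eqref{eq:G},
\begin{equation*}
\phi^\pm(t)=\frac1{4\pi i}\int_{\re(z)=\frac18}G^\pm(z,t)Y^{\w-z}\wt V(\w-z)dz,
\end{equation*}
and the same holds for $\phi_\kappa$ with $G_\kappa$. We move the line to $\re(z)=-L-\frac14$ for an integer $L\ge2$, and call the new integrals $U^\pm(t)$ and $U_\kappa$. For real $t\ne0$, the residues give
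\begin{equation}\label{eq:shift}
\begin{gathered}
\phi^\pm(t)=U^\pm(t)+\frac12\sum_{\ell=0}^L(\pm1)^\ell\left(D_\ell(t)+D_\ell(-t)\right),\\
D_\ell(t):=\frac{\cosh(\pi t)\Gamma(2it-\ell)}{\ell!}Y^{\w+\ell-it}\wt V(\w+\ell-it).
\end{gathered}
\end{equation}
Likewise, $\phi_\kappa-U_\kappa$ is a finite linear combination of terms $Y^{\w-z_0}\wt V(\w-z_0)$ with $z_0\in\{-\frac{11}2,-\frac{13}2,\dots\}$, and it is zero if $\kappa>2L+1$.

The functions $U^\pm(t)$ and $U_\kappa$ are holomorphic for $\re(\w)>-L-\frac14$. In closed vertical strips of this half-plane, Stirling's formula and the rapid decay of $\wt V$ give, with $y:=\im(\w)$,
\begin{equation}\label{eq:U}
U^\pm(t)\ll\frac{Y^{\re(\w)+L+\frac14}}{\left((1+|y+t|)(1+|y-t|)\right)^{L+\frac34}},\qquad
U_\kappa\ll\frac{Y^{\re(\w)+L+\frac14}}{(\kappa+|y|)^{2L+\frac32}}.
\end{equation}
If $\w+\ell-it$ is bounded away from zero, then also
\begin{equation}\label{eq:D}
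D_\ell(t)\ll\left(1+\frac1{|t|}\right)\frac{Y^{\re(\w)+\ell}}{(1+|t|)^{\ell+\frac12}(1+|y-t|)^B}.
\end{equation}
The factor $\frac1{|t|}$ is harmless, since $|\zeta(1+2it)|^{-2}$ vanishes to second order at $t=0$.

These formulas continue $Z_{m,n}$ with good control in $m$ and $n$. To state this, we define $\gamma(\w):=\max\{0,\frac12-\re(\w),-2\re(\w)\}$ and the closed discrete set
\begin{equation*}
\cP:=\left\{-1,-\tfrac32,-2,\dots\right\}\cup\bigcup_{\ell\ge0}\left(\{\pm it_j-\ell\}_j\cup\left\{\tfrac{\rho-1}2-\ell\right\}_\rho\right).
\end{equation*}

\begin{prop}\label{prop:Z}
For $(m,n)\ne(0,0)$, the function $Z_{m,n}$ continues meromorphically to $\C$. Its poles lie in $\cP$, and their order at each point is bounded independently of $m$ and $n$. The poles on $\re(\w)=0$ are simple and require $mn\ne0$. In that case, for $t>0$,
\begin{equation}\label{eq:Zresidue}
\Res_{\w=it}Z_{m,n}(\w)=\frac{\cosh(\pi t)\Gamma(2it)}{2Q^{it}}\sum_{t_j=t}\epsilon_j^\pm\alpha_j\lambda_j(|m|)\lambda_j(|n|).
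\end{equation}
Moreover, let $g$ be a fixed window and let $\w$ lie in a fixed compact subset of $\C\setminus\cP$. For all continuous $1$-periodic $a$, all $M\ge1$, and all $n\in\Z$, we have
\begin{equation}\label{eq:block}
\sum_m\wh a(m)g\left(\tfrac mM\right)Z_{m,n}(\w)\ll\|a\|_\infty\left(M(1+|n|)\right)^{\gamma(\w)+\e}.
\end{equation}
\end{prop}

\begin{proof}
Note that $\gamma(\w)=\max\{\frac12,|\re(\w)|\}-\re(\w)$. So for $mn=0$ everything follows from \eqref{eq:Z0} and Lemma \ref{lem:window} (2). For $mn\ne0$, we use \eqref{eq:split} with $Y=1$ and $L$ large, and examine its terms in turn. We may assume that $\|a\|_\infty=1$ and that $g$ is supported on one half-line.

The finite part is entire. The windows $g(y)(1-V(\lambda|y|))$ have bounded $C^2$-norm for $\lambda>0$. Opening the Kloosterman sum and using Lemma \ref{lem:window} (1), we bound the contribution to \eqref{eq:block} by
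\begin{equation*}
\sum_{c\ll\sqrt{M|n|}}c^{-2\re(\w)}\ll(M|n|)^{\gamma(\w)+\e}.
\end{equation*}

By \eqref{eq:P}, \eqref{eq:jutila}, \eqref{eq:U}, and \eqref{eq:D}, the sums over $j$ and $\kappa$ and the integral of $U^\pm$ converge locally uniformly away from the poles of their terms. These poles come from $\wt V$, so they are simple and lie in $\cP$. The term $D_0(t_j)$ gives \eqref{eq:Zresidue}. By the same bounds and the Cauchy--Schwarz inequality, all of these terms contribute $\ll(M|n|)^{\frac12-\re(\w)+\e}$ to \eqref{eq:block}.

It remains to treat the integrals of $D_\ell$. Up to the factor $(\pm1)^\ell Q^{-\w}$, they equal
\begin{equation*}
\frac1{\pi i}\int_{\re(z)=0}\Xi_\ell(z)\wt V(\w+\ell-z)dz,\qquad
\Xi_\ell(z):=\frac{\tau_z(|m|)\tau_z(|n|)\cos(\pi z)\Gamma(2z-\ell)}{\ell!\,\zeta(1+2z)\zeta(1-2z)}.
\end{equation*}
This is holomorphic for $\re(\w+\ell)>0$. Since $\Xi_\ell$ has no poles on the imaginary axis, we can continue across any bounded part of the line $\re(\w+\ell)=0$ by bending the path slightly to the left, independently of $m$ and $n$. For $\re(\w+\ell)<0$, the continuation is the original integral plus $2\Xi_\ell(\w+\ell)$. The poles of $\Xi_\ell$ with $\re(z)<0$ lie at $z=\frac{\rho-1}2$ or in $\{-1,-\frac32,\dots\}$, because at $z=-\frac12$ the cosine cancels the pole of the gamma function. Hence the new poles lie in $\cP$. Finally, Lemma \ref{lem:window} (2) gives \eqref{eq:block} for these terms. Indeed, $|\re(z)|\le\frac12$ on the paths, and $|\re(\w+\ell)|\le|\re(\w)|$ whenever the extra term is present.
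\end{proof}

\subsection{Bounding a bilinear sum of arithmetic parts}

For Corollary \ref{cor:front} we need an estimate on vertical lines. Here we let the cut between the two parts of \eqref{eq:split} depend on $\w$.

\begin{prop}\label{prop:bilinear}
Let $\e\le\re(\w)\le1$ and $T:=2+|\im(\w)|$. For $1\le M,N\ll T$, continuous $1$-periodic $a$, and complex numbers $b_n$, we have
\begin{equation*}
\sum_m\sum_{0<|n|\le N}\wh a(m)W\left(\tfrac mM\right)b_nZ_{m,n}(\w)\ll T^{\frac12+\re(\w)+\e}\|a\|_\infty\|b\|_2.
\end{equation*}
Furthermore, $Z_{m,n}(\w)\ll T^2|mn|$ for all $m,n\ne0$.
\end{prop}

\begin{proof}
Normalize $\|a\|_\infty=\|b\|_2=1$, and use \eqref{eq:split} with $Y=T$ and $L=2$. By \eqref{eq:shift}, \eqref{eq:U}, and \eqref{eq:D},
\begin{equation}\label{eq:localized}
\phi^\pm(t)\ll\left(1+\frac1{|t|}\right)\frac{T^{\re(\w)-\frac12}}{\left(1+\big||t|-T\big|\right)^{\frac{11}4}},\qquad
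\phi_\kappa\ll\frac{T^{\re(\w)+\frac94}}{(\kappa+T)^{\frac{11}2}}.
\end{equation}
In the spectral terms we separate the signs of $m$ and $n$, and absorb $|mn|^{-\w}$ into the coefficients. By the Cauchy--Schwarz inequality and \eqref{eq:jutila}, the Maass forms contribute
\begin{equation*}
\ll T^{\re(\w)-\frac12}\sum_{K\ge1}\frac{(K+T)^{1+\e}}{(1+|K-T|)^{\frac{11}4}}\ll T^{\frac12+\re(\w)+\e}.
\end{equation*}
Both sequences of coefficients have $\ell^1$-norm $O(\sqrt T)$, and $\zeta(1+2it)^{-1}\ll\log(2+|t|)$. Trivial estimation therefore gives the same bound for the integral and for the sum over $\kappa$.

In the finite part, we have $c\ll\sqrt T$. We separate the variables by writing
\begin{equation*}
1-V(y)=-\frac1{2\pi i}\int_{\re(z)=-\e}\wt V(z)y^{-z}dz,
\end{equation*}
and then open the Kloosterman sum. By Lemma \ref{lem:window} (1), the sum over $m$ is $O((1+|z|)^2T^\e)$. Up to a further factor $T^{O(\e)}$, we are left with
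\begin{equation*}
\sum_{c\ll\sqrt T}\frac1c\sum_{d\,(\mathrm{mod}\,c)^*}\Bigg|\sum_{0<|n|\le N}b_n|n|^{-z}e\left(\frac{nd}c\right)\Bigg|\ll T^{\frac12+2\e},
\end{equation*}
by the Cauchy--Schwarz inequality and \eqref{eq:large_sieve}. Rescaling $\e$ gives the first claim. The second follows by bounding the finite part trivially and using \eqref{eq:localized} and \eqref{eq:jutila} for single values of $m$ and $n$.
\end{proof}

\section{Meromorphic Continuation of the Series}\label{sec:continuation}

We first continue the sums $\cZ_{p,q}$. This is the step that determines the half-plane in Theorem \ref{thm:main}.

\begin{prop}\label{prop:cZ}
Let $3\le k<\infty$, $p+q<k-2$, and $\w:=\frac{3s-1}2+p+q$. Then $\cZ_{p,q}(n;s)$ continues meromorphically to $\sigma>1-\frac k3$. Poles occur only if $\w\in\cP$, or if $n=0$ and $\w=\frac12$, and their order at each point is bounded independently of $n$. Away from these points, $\cZ_{p,q}(n;s)$ grows at most polynomially in $n$, locally uniformly in $s$.
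\end{prop}

\begin{proof}
The term $m=0$ is given by \eqref{eq:Z0}. We split the other terms into blocks using $W(\frac mM)$. Put $\mu:=k-2-p-q\ge1$, and let $a$ be the periodization of $\partial_\xi^\mu A_{p,q}$. Then $\wh A_{p,q}(m;s)=(2\pi im)^{-\mu}\wh a(m)$. By \eqref{eq:block} with $g(y)=y^{-\mu}W(y)$, the block belonging to $M$ is $\ll M^{-\mu}(M(1+|n|))^{\gamma(\w)+\e}$. For $3\sigma>3-k$, we have
\begin{equation*}
\tfrac12-\re(\w)<\tfrac{k-1}2-p-q\le\mu\quad\text{and}\quad-2\re(\w)<k-2-2(p+q)\le\mu.
\end{equation*}
Thus $\gamma(\w)<\mu$, and the sum over $M$ converges locally uniformly for $\w\notin\cP$. The orders of the poles of the blocks are bounded at each point, so the maximum principle shows that the sum is meromorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat finite $k$. We use \eqref{eq:rotations} and Proposition \ref{prop:expansion} with $J=k-2$, noting that $\frac{1-J}2\le1-\frac k3$. By Lemma \ref{lem:I} (1), (2) and Proposition \ref{prop:cZ}, the sums over $n$ in \eqref{eq:expansion} are meromorphic for $\sigma>1-\frac k3$. Their poles lie in the asserted set or at $s=0$. Moreover, Poisson summation and \eqref{eq:psi} give, for $\sigma>\frac23$,
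\begin{equation*}
\cZ_{0,0}(0;s)=\sum_{\substack{c\ge1,\ a\in\Z\\\gcd(a,c)=1}}\eta\left(\frac ac\right)\left(\frac{r(a,c)}{2\left(a^2+c^2\right)^{\frac32}}\right)^s.
\end{equation*}
The sum of these functions over the four rotations is $E_\Omega(s)$, which therefore continues as well. We also see that the terms with $p=q=n=0$ contribute
\begin{equation}\label{eq:constant_term}
2\cI(0;s)E_\Omega(s)
\end{equation}
to $F_\Omega(s)$.

For $\sigma>0$ we may take $J=1$. The poles on $\sigma=\frac13$ are then simple by Proposition \ref{prop:Z}, and those with $\sigma>\frac13$ all come from \eqref{eq:constant_term}. By Lemma \ref{lem:I} (2), the function $\cI(0;s)$ has a simple pole of residue $\frac12$ at $s=\frac12$, which gives $R_2$. At $s=\frac23$, the function $Z_{0,0}(\frac{3s-1}2)=\zeta(3s-1)/\zeta(3s)$ has a simple pole of residue $\frac2{\pi^2}$. The substitution $x\mapsto\frac1x$ shows that
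\begin{equation*}
2\cI\left(0;\tfrac23\right)=\int_0^\infty\frac{dx}{(x(1+x))^{\frac23}}=\frac{\Gamma\left(\frac13\right)^2}{\Gamma\left(\frac23\right)}=\frac{\sqrt3\,\Gamma\left(\frac13\right)^3}{2\pi}.
\end{equation*}
By \eqref{eq:psi}, the sum of $\wh A(0;\frac23)$ over the four rotations is $2^{-\frac23}\int_0^{2\pi}r^{\frac23}d\theta$. The product of these three numbers is $R_1$.

Finally, let $k\ge4$. To study $s=0$, we compare $F_\Omega$ with
\begin{equation*}
F_0(s):=\sum_{\{u,v\}}|u+v|^{-3s}=E_0(s)-4,\qquad
E_0(s):=\sum_{w\text{ primitive}}|w|^{-3s}=\frac{4\zeta\left(\frac{3s}2\right)L\left(\frac{3s}2,\chi_{-4}\right)}{\zeta(3s)}.
\end{equation*}
Here we use that each primitive vector off the axes is the sum of exactly one Farey pair. Note that $E_0(0)=2$ and $F_0(0)=-2$. The proofs of Propositions \ref{prop:expansion} and \ref{prop:cZ} apply to $F_0$ after the replacements
\begin{equation*}
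\Phi_s\mapsto\eta(\xi+\delta_1)\left(1+(\xi+\delta_1)^2\right)^{-\frac{3s}2},\qquad\cI(n;s+q,s+p)\mapsto\cI(n;q,3s+p).
\end{equation*}
At $s=0$, both versions of $\Phi_s$ equal $\eta(\xi+\delta_1)$. Hence the two versions of $A_{p,q}$ and of $\cR_J$ agree there. Since $-\frac12\notin\cP$, this gives $E_\Omega(0)=E_0(0)=2$.

In both expansions, the terms with $n=0$ and $p+q=1$ cancel identically in the sum over $\pm$. Every other term with $(p,q,n)\ne(0,0,0)$ is a product of factors that are holomorphic at $s=0$ and have the same value in both expansions. So $F_\Omega$ is holomorphic at $s=0$, and \eqref{eq:constant_term} and Lemma \ref{lem:I} (2) give
\begin{equation*}
F_\Omega(0)-F_0(0)=4\lim_{s\to0}\left(\cI(0;s,s)-\cI(0;0,3s)\right)=4\left(-\tfrac12+1\right)=2.\qedhere
\end{equation*}
\end{proof}

\section{Poles from Maass Forms}\label{sec:maass}

In this section $\Omega$ is smooth. We put $s(t):=\frac{1+2it}3$ and define
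\begin{equation*}
b_n(t):=n^{-it}\left(\cI(n;s(t))+\cI(-n;s(t))\right),\qquad\Lambda_j:=\sum_{n\ge1}\lambda_j(n)b_n(t_j).
\end{equation*}
For $t>0$, consider the $1$-periodic distribution
\begin{equation*}
\mu_t(g):=\sum_{m\ne0}\wh g(m)|m|^{-it}\lambda^{(t)}(|m|),\qquad\lambda^{(t)}(m):=\sum_{t_j=t,\ \epsilon_j=1}\alpha_j\Lambda_j\lambda_j(m).
\end{equation*}
We insert \eqref{eq:Zresidue} into \eqref{eq:expansion} with $J=1$. The sum over $\pm$ removes the odd forms, and we obtain
\begin{equation}\label{eq:maass_residue}
\Res_{s=s(t)}F_\Omega(s)=\frac{2\cosh(\pi t)\Gamma(2it)}{3(2\pi)^{2it}}\sum_{\nu=0}^3\mu_t\left(A^{(\nu)}(\,\cdot\,;s(t))\right),
\end{equation}
where $A^{(\nu)}$ is the function $A$ of the oval $\Omega^{(\nu)}$. The numbers $\Lambda_j$ do not depend on $\Omega$. The main task is to show that they are not all zero, which we do with a first moment.

\begin{prop}\label{prop:nonvanishing}
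There are infinitely many $j$ with $\epsilon_j=1$ and $\Lambda_j\ne0$.
\end{prop}

\begin{proof}
For large $T$, consider the even entire functions
\begin{equation*}
H_n(t):=b_n(t)b_1(-t)e^{-(t-T)^2}+b_n(-t)b_1(t)e^{-(t+T)^2}.
\end{equation*}
Let $t=y-i\beta$ with $y$ real and $\beta$ real and bounded. Lemma \ref{lem:I} (3) gives $b_n(t)\ll(2+|y|)^{-\frac16-\frac{4\beta}3}n^{\frac{\beta-1}3}$, and hence
\begin{equation}\label{eq:Hn}
H_n(t)\ll(2+|y|)^{-\frac13}n^{\frac{|\beta|-1}3}e^{-(|y|-T)^2}.
\end{equation}
By the same lemma, we can choose $N\asymp T$ such that $b_n(t)\ll n^{-B}$ for $n>N$ and real $t$ with $|t|\le2T$. We evaluate
\begin{equation*}
\mathcal M:=\sum_{n\le N}\left(\cS^+_{1,n}(H_n)+\cS^-_{1,n}(H_n)\right)
\end{equation*}
in two ways.

We begin with the definition of $\cS^\pm$. The integrals contribute $O(T^{\frac13+\e})$ by \eqref{eq:Hn}. In the sum over $j$, we can drop the second term of $H_n$ and complete the sum over $n$ at a cost of $O(1)$, since $\lambda_j(n)\ll n$ and $\sum_{t_j\le K}\alpha_j\ll K^{2+\e}$. Therefore
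\begin{equation}\label{eq:moment}
\mathcal M=2\sum_{\epsilon_j=1}\alpha_j\Lambda_jb_1(-t_j)e^{-(t_j-T)^2}+O\left(T^{\frac13+\e}\right).
\end{equation}

Next we use Theorem \ref{thm:kuznetsov} (1). For real $t$ we have $b_1(-t)=\overline{b_1(t)}$. So by the lower bound in Lemma \ref{lem:I} (3), the diagonal term is
\begin{equation*}
\frac2{\pi^2}\int_\R t\tanh(\pi t)|b_1(t)|^2e^{-(t-T)^2}dt\gg T^{\frac23}.
\end{equation*}
In the Bessel integrals, we have $x=4\pi\sqrt n/c\ll\sqrt T$. We move the path to $t=y-\frac{3i}8$, which crosses no poles. The power series of $J^\pm$ and Stirling's formula give
\begin{equation*}
\left|\frac{tJ^\pm_{2it}(x)}{\cosh(\pi t)}\right|\le\frac{|t|\,x^{\frac34}}{|\cosh(\pi t)\Gamma(1+2it)|}\exp\left(\frac{x^2}{4|1+2it|}\right)\ll\frac{x^{\frac34}}{(2+|y|)^{\frac14}}\exp\left(O\left(\frac T{1+|y|}\right)\right).
\end{equation*}
The last exponential is bounded for $|y|\ge\frac T2$, and is otherwise dominated by the Gaussian in \eqref{eq:Hn}. Each Bessel integral is thus $\ll x^{\frac34}T^{-\frac7{12}}n^{-\frac5{24}}$. With Weil's bound $S(1,\pm n;c)\ll c^{\frac12+\e}$, the off-diagonal terms contribute
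\begin{equation*}
\ll T^{-\frac7{12}}\sum_{n\le N}n^{\frac16}\sum_{c\ge1}c^{-\frac54+\e}\ll T^{\frac7{12}}.
\end{equation*}
We conclude that $|\mathcal M|\gg T^{\frac23}$. This contradicts \eqref{eq:moment} if only finitely many of the $\Lambda_j$ there are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maass}]
Let $t=t_j$ with $j$ as in Proposition \ref{prop:nonvanishing}. By the linear independence of the Hecke--Maass forms,
\begin{equation*}
\sqrt y\sum_{m\ge1}\lambda^{(t)}(m)K_{it}(2\pi my)\cos(2\pi mx)
\end{equation*}
is a nonzero $\mathrm{SL}_2(\Z)$-invariant function of $x+iy$. If $\lambda^{(t)}(m)$ decayed rapidly, then this function would tend to zero uniformly as $y\to0$. That is impossible, because every orbit contains points with arbitrarily small $y$. So $\mu_t$ is not a smooth function. By periodicity, it is not smooth on $(-\frac34,\frac34)$ either.

The residue \eqref{eq:maass_residue} depends continuously on $\Omega$. Suppose that it vanishes in a neighborhood of some $\Omega$. For real $g\in C_c^\infty(-\frac34,\frac34)$ and small $\lambda\in\R$, add $\lambda u_2g(\frac{u_1}{u_2})$ to $h(u_1,u_2)$ in the half-plane $u_2>0$. This leaves $A^{(\nu)}$ unchanged for $\nu\ne0$, and replaces $\psi$ by $\psi+\lambda g$ in $A^{(0)}$. Differentiating \eqref{eq:maass_residue} at $\lambda=0$, we find that
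\begin{equation*}
\mu_t\left((\psi'')^{s(t)-1}g''\right)=0\quad\text{for all such }g.
\end{equation*}
Hence the distribution $(\psi'')^{s(t)-1}\mu_t$ is an affine function on $(-\frac34,\frac34)$. Then $\mu_t$ is smooth there, a contradiction.

Thus the ovals for which $s(t)$ is a pole form an open dense set. The theorem follows from Proposition \ref{prop:nonvanishing} and Baire's theorem.
\end{proof}

\section{An Application to Tropical Wave Fronts}\label{sec:front}

The description of $\Omega_t$ by corner cuts comes from \cite{KS2,KLS}. We prove it in the form that we need.

\begin{lem}\label{lem:front}
For every oval $\Omega$ of class $C^3$ and all sufficiently small $t>0$, we have
\begin{equation*}
N_\Omega(t)=4+\#\{\{u,v\}:f(u,v)>t\},\qquad L_\Omega(t)=\sum_{\{u,v\}}\min\{f(u,v),t\}-8t.
\end{equation*}
\end{lem}

\begin{proof}
Let $w$ be primitive. If $w$ is off the axes, let $\{u_0,v_0\}$ be the Farey pair with sum $w$ and put $f_w:=f(u_0,v_0)$. Otherwise, let $u_0=-v_0$ be a unit vector orthogonal to $w$ and put $f_w:=h(u_0)+h(v_0)$. In both cases, the Farey pairs containing $w$ are $\{w,u_0+nw\}$ and $\{w,v_0+nw\}$ with $n\ge0$. The sum of $f$ over the first family telescopes to $h(u_0)-\nabla h(w)\cdot u_0$, and similarly for the second. Hence
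\begin{equation}\label{eq:telescope}
\sum_{\{u,v\}\ni w}f(u,v)=f_w.
\end{equation}
In particular, $f$ decreases on passing from $\{u,v\}$ to $\{u,u+v\}$.

Assume that $t<f_w$ for the four vectors $w=(\pm1,\pm1)$. Let $\Sigma$ consist of the four unit vectors and of all other primitive $w$ with $f_w>t$. By the monotonicity of $f$, this finite set arises from the unit vectors by repeatedly inserting the sum of two neighbors. Put $h_t:=h-t$. Then
\begin{equation}\label{eq:ht}
h_t(u)+h_t(v)-h_t(u+v)=f(u,v)-t.
\end{equation}
By induction, the inequalities $w\cdot x\le h_t(w)$ with $w\notin\Sigma$ follow from those with $w\in\Sigma$.

If $w\in\Sigma$ has neighbors $u',v'\in\Sigma$ with $u'+v'=nw$, then the lines $u\cdot x=h_t(u)$ for $u\in\{u',v'\}$ cut out a segment of signed lattice length $\ell_w:=h_t(u')+h_t(v')-nh_t(w)$ on the line for $w$. By \eqref{eq:ht} and \eqref{eq:telescope},
\begin{equation}\label{eq:side}
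\ell_w=\sum_{\{u,v\}\ni w}\min\{f(u,v),t\}-\begin{cases}2t&\text{if }|w|=1,\\\min\{f_w,t\}&\text{otherwise.}\end{cases}
\end{equation}
This is positive for all $w\in\Sigma$, by \eqref{eq:telescope} and the assumption on $t$. So the segments are exactly the sides of $\Omega_t$, which gives the formula for $N_\Omega(t)$. For $w\notin\Sigma$, the right-hand side of \eqref{eq:side} vanishes by \eqref{eq:telescope}. Summing it over all primitive $w$ gives the formula for $L_\Omega(t)$.
\end{proof}

The second ingredient is the growth of $F_\Omega$ to the right of the Maass poles.

\begin{prop}\label{prop:growth}
Let $\Omega$ be a smooth oval. For $\frac13+\e\le\sigma\le1$ and $|\im(s)|\ge1$, we have $F_\Omega(s)\ll|s|^{\frac{3\sigma}2+\e}$.
\end{prop}

\begin{proof}
Let $T:=2+|\im(s)|$ and $\w:=\frac{3s-1}2$. By Proposition \ref{prop:expansion} with $J=1$, it suffices to bound
\begin{equation*}
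\sum_{m,n\in\Z}\wh A(m;s)\,\cI(n;s)\,Z_{m,\pm n}(\w).
\end{equation*}
The periodization of $A$ is bounded uniformly in $s$. Partial integration gives $\wh A(m;s)\ll|m|^{-B}$ for $|m|>CT$, if $C$ is large enough. By Lemma \ref{lem:I}, the same decay holds for $\cI(n;s)$, and $\sum_{n\in\Z}|\cI(n;s)|^2\ll1$.

From \eqref{eq:Z0}, we have $Z_{0,0}(\w)\ll T^{\frac12}$ and $Z_{m,0}(\w)\ll\tau_0(|m|)$. So the terms with $mn=0$ contribute $O(T^{\frac12+\e})$. We split the other terms into blocks using $W(\frac mM)$. Those with $M>2CT$ or $|n|>CT$ contribute $O(1)$, by the second bound in Proposition \ref{prop:bilinear}. The first bound there handles the remaining $O(\log T)$ blocks, since $\frac12+\re(\w)=\frac{3\sigma}2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:front}]
For $X\ge2$, we bound the indicator function of $(1,\infty)$ from above and below by smooth monotone functions $g$ that agree with it outside $[1-\frac1X,1+\frac1X]$ and satisfy $g^{(q)}\ll_qX^q$. For $\frac13\le\sigma\le1$, the transform $g^*(s):=\int_0^\infty g(y)y^{-s-1}dy$ satisfies
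\begin{equation*}
g^*(s)=\frac1s+O\left(\frac1X\right)\quad\text{and}\quad g^*(s)\ll\frac1{|s|}\left(1+\frac{|s|}X\right)^{-B}.
\end{equation*}
We apply Mellin inversion and move the line to $\sigma=\frac13+\e$. Theorem \ref{thm:main} and Proposition \ref{prop:growth} give
\begin{align*}
\sum_{\{u,v\}}g\left(\frac{f(u,v)}t\right)&=\frac1{2\pi i}\int_{\sigma=1}F_\Omega(s)g^*(s)t^{-s}ds\\
&=\tfrac32R_1t^{-\frac23}+2R_2t^{-\frac12}+O\left(X^{-1}t^{-\frac23}+X^{\frac12+3\e}t^{-\frac13-\e}\right).
\end{align*}
The first formula follows from Lemma \ref{lem:front} with $X=t^{-\frac29}$, after rescaling $\e$.

Next let $S(t):=\sum_{\{u,v\}}\min\{f(u,v),t\}$. For $\frac23<\sigma<1$, we have
\begin{equation}\label{eq:mellin}
\int_0^\infty S(t)t^{s-2}dt=\frac{F_\Omega(s)}{s(1-s)}.
\end{equation}
By Proposition \ref{prop:growth}, we can invert this and move the line to $\sigma=\frac13+\e$, where the integral converges absolutely. Together with Lemma \ref{lem:front}, this proves the second formula.

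Suppose that its error is $o(t^{\frac23})$. Then $\Delta(t):=S(t)-\frac92R_1t^{\frac13}-4R_2t^{\frac12}$ is also $o(t^{\frac23})$, so that
\begin{equation*}
\left(\sigma-\tfrac13\right)\int_0^1\Delta(t)t^{s-2}dt\to0\quad\text{as }\sigma\to\tfrac13^+.
\end{equation*}
Since $S(t)$ is constant for large $t$, this integral differs from the right-hand side of \eqref{eq:mellin} by a meromorphic function whose poles lie in $\{\frac12,\frac23,1\}$. Hence $F_\Omega$ has no poles on $\sigma=\frac13$. This excludes the ovals in Theorem \ref{thm:maass}.
\end{proof}

\appendix

\section{Numerical Checks}

For the unit disk, \eqref{eq:residues} gives $R_1\approx4.2510$ and $R_2\approx-2.7278$. Lemma \ref{lem:front} and the identity $F_\Omega(1)=8$ reduce $L_\Omega(t)$ to a finite sum over the pairs with $f(u,v)>t$. Up to symmetry, twelve pairs satisfy $f(u,v)>0.01$. Their sums $u+v$ are $(n,1)$ for $1\le n\le7$, together with $(3,2)$, $(4,3)$, $(5,2)$, $(5,3)$, and $(5,4)$. In the comparison below we keep the term $-8t$ from Lemma \ref{lem:front}. The point $s=0$ in \eqref{eq:mellin} adds no further linear term, since $F_\Omega(0)=0$.
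\begin{center}
\begin{tabular}{lccc}
\toprule
$t$&$0.1$&$0.03$&$0.01$\\
\midrule
$L_\Omega(t)$&$4.632$&$3.810$&$2.956$\\
$\frac92R_1t^{\frac13}+4R_2t^{\frac12}-8t$&$4.629$&$3.814$&$2.950$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
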